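# A product formula for boundary K-operators in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baseilhac and Tsuboi solved the reflection equation for the L-operators of $U_q(\mathfrak{sl}_2)$ with a diagonal boundary. We give a single product formula that solves it for the whole algebra $U_q(\mathfrak{gl}_N)$, for every $N$ and every boundary matrix of Hecke type, diagonal or not. The formula extends to general Hecke R-matrices. For $N=2$ it gives the product formula for the $q$-Onsager case that Baseilhac and Tsuboi asked for. We also compute the spectrum and, for diagonal boundaries, obtain K-operators for Baxter Q-operators at every node of the Dynkin diagram.

## 1. Introduction

Let $L,\bar L$ be the two L-operators of $U_q(\mathfrak{gl}_N)$, and let $K(y)$ be a numerical solution of the reflection equation. A *generic K-operator* is an element $\mathbf K(x)$ of a completion of $U_q(\mathfrak{gl}_N)$ satisfying

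$$L(y/x)\,\mathbf K(x)\,\bar L(xy)\,K(y)=K(y)\,L(1/(xy))\,\mathbf K(x)\,\bar L(x/y).\tag{1}$$

### Previous results

The following closed formulas in terms of algebra generators were known.

| Source | Algebra | Boundary $K(y)$ |
|---|---|---|
| Baseilhac–Tsuboi [BT] | $U_q(\mathfrak{sl}_2)$ and its oscillator limits | diagonal |
| Tsuboi [T1] | a quotient of $U_q(\mathfrak{gl}_N)$ covering symmetric tensors | diagonal |
| Tsuboi [T2] | $U_q(\mathfrak{sl}_2)$ | triangular |
| Frassek–Giardinà–Kurchan [FGK] | $U(\mathfrak{sl}_2)$, rational case | general |

A product formula for the general $U_q(\mathfrak{sl}_2)$ boundary, the $q$-Onsager case, is posed as an open problem in [BT, §5]. Matrix elements in that case are known as $q$-hypergeometric sums, from Mangazeev–Lu [ML] and, for arbitrary spin, Gavrilova–Korotkikh [GK]. Triangular solutions on symmetric tensors in higher rank appear in [KM].

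For general modules, solutions can be constructed by fusion (see [BR]) or from the universal K-matrices of Appel–Vlaar [AV]. Fusion gives long ordered products of noncommuting matrices. The universal K-matrix is defined recursively, and its Khoroshkin–Tolstoy type factorization is still described as expected in [ALPV].

The oscillator construction of Q-operators for open trigonometric chains has been developed for $N=2$ [BT, VW, T3, CVW]. Tsuboi [T3] notes that limits of the known higher-rank solutions would give only a subset of the K-operators required.

### What is new

- **Theorem 1** solves (1) in the full algebra, with no quotient, for every $N$ and every Hecke-type boundary. It holds for any Hecke R-matrix with a quantum trace.
- **Theorem 2** evaluates the solution. It gives the spectrum on all tensor powers, an explicit $q$-Pochhammer formula for diagonal boundaries, and the $q$-Onsager product formula.
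- **Theorem 3** shows that on simple modules this is the only solution up to a scalar, and that it satisfies the reflection equation for any pair of such modules. Here the new point is the explicit solution, not existence.
- **Theorem 4** extends the oscillator limits of [BT] to every rank, every node and every diagonal boundary.

Several ingredients are standard. The boundary matrices come from Hecke algebra Baxterization [LM]. The matrices $M,M'$ below are of the kind used to construct coideal subalgebras [KS]. Lemma 3 is a version of a known trace recursion for Jucys–Murphy elements [IO]. The limits follow [BT, HJ, T4]. The main new step is Lemma 1, which reduces (1) to a commutation relation that this recursion solves.

We do not treat the twisted reflection equation, or the Regelskis–Vlaar symmetric solutions with $\ell>0$ (see §2). We also do not study the traces that define the Q-operators themselves.

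## 2. Setting and main results

Throughout, $q\in\mathbb C^\times$ is not a root of unity, $\lambda=q-q^{-1}$, and $V=\mathbb C^N$. Subscripts $1,2$ on matrices denote tensor legs.

**The R-matrix.** Let $T\in\operatorname{End}(V\otimes V)$ satisfy the braid relation and $T-T^{-1}=\lambda$. Let $D\in\operatorname{End}V$, and write $\operatorname{tr}Y=\operatorname{Tr}_1(D_1Y)$ for the weighted trace over the first leg. We assume that, for all $Z\in\operatorname{End}V$,

$$\operatorname{tr}T=1,\qquad \operatorname{tr}(T^{\pm1}Z_2T^{\mp1})=\operatorname{Tr}(DZ)\,1,\qquad \nu:=1-\lambda\operatorname{Tr}D\neq0.\tag{2}$$

These are the usual properties of the quantum trace of a skew-invertible Hecke symmetry [GPS]. By linearity, the middle identity also holds when $Z$ has entries in an algebra.

**The L-operators.** An *L-pair* over an associative algebra $\mathcal A$ is a pair of invertible matrices $A,B\in\operatorname{End}V\otimes\mathcal A$ with

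$$TA_1A_2=A_1A_2T,\qquad TB_1B_2=B_1B_2T,\qquad TA_1B_2=B_1A_2T.\tag{3}$$

Put
$$L(z)=A-zB,\qquad \bar L(z)=B^{-1}-z^{-1}A^{-1}.$$

**The standard case** [J, FRT] is $\mathcal A=U_q(\mathfrak{gl}_N)$, with

$$T=\sum_{i,j}q^{\delta_{ij}}E_{ij}\otimes E_{ji}+\lambda\sum_{i<j}E_{ii}\otimes E_{jj},\qquad D=\operatorname{diag}(q^{1-2i}),\qquad \nu=q^{-2N}.$$

Here $A$ is lower triangular and $B$ is upper triangular:

$$A_{ii}=B_{ii}^{-1}=q^{e_{ii}},\qquad A_{ij}=\lambda e_{ji}q^{e_{jj}}\ \ (i>j),\qquad B_{ij}=-\lambda q^{-e_{ii}}e_{ji}\ \ (i<j).\tag{4}$$

The root vectors are $e_{ij}=e_{ik}e_{kj}-q^{-1}e_{kj}e_{ik}$ for $i<k<j$, and the same with $q$ in place of $q^{-1}$ for $i>k>j$. Then (1) is the equation studied in [T1], in the homogeneous gradation.

**The boundary.** Let $U\in\operatorname{End}V$ and $\alpha,\beta\in\mathbb C$ satisfy

$$TU_2TU_2=U_2TU_2T,\qquad U^2=\alpha U-\beta.\tag{5}$$

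Put $U'=\alpha-U$, so that $UU'=\beta$. We allow $\beta=0$. The associated *Hecke-type boundary matrix* is

$$K(y)=(1-\tau yU)(1-\tau y^{-1}U')=1+\beta\tau^2-\tau(yU+y^{-1}U').\tag{6}$$

Any matrix $yU+\xi+y^{-1}U'$ with $(\beta,\xi)\ne(0,0)$ is proportional to (6): take $\tau$ to be a root of $\beta\tau^2+\xi\tau+1=0$.

The general solution for $N=2$ has the form $yU+\xi+y^{-1}U'$. In the classification [RV] for $N\geq3$, so do the canonical diagonal and triangular solutions, and the canonical symmetric solutions with $\ell=0$. To match conventions, reverse the basis, invert the spectral parameter and clear denominators. In each case the first relation of (5) is the leading coefficient of the numerical reflection equation.

**The formula.** Define

$$M=B^{-1}UA,\qquad M'=A^{-1}U'B,\qquad X=B^{-1}A.$$

Then $MM'=M'M=\beta$. Define two series in $\mathcal A[[t]]$:

$$G(t)=1+\lambda\sum_{r\ge1}t^r\operatorname{Tr}(DM^r),\qquad G'(t)=1-\frac{\lambda}{\nu}\sum_{r\ge1}t^r\operatorname{Tr}(DM'^{\,r}).\tag{7}$$

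For a series $F(t)=\exp\sum_{r\ge1}f_rt^r$ with commuting coefficients, put

$$\mathcal E[F](t)=\exp\Big(-\sum_{r\ge1}\frac{f_r\,t^r}{(q^r-q^{-r})^2}\Big).$$

**Theorem 1.** *The coefficients of $G$ and $G'$ commute with each other and with all entries of $M$ and $M'$. The element*

$$\boxed{\ \mathbf K(x)=\mathcal E[G](\tau x)\;\mathcal E[G'](\tau/x)\ }\tag{8}$$

*of $\mathcal A[x^{\pm1}][[\tau]]$ solves (1) with boundary (6).*

*If $|q|\neq1$, let $p$ be whichever of $q^{\pm2}$ has $|p|<1$. Then*

$$\mathbf K(x)=\prod_{j\ge1}\big(G(p^j\tau x)\,G'(p^j\tau/x)\big)^{-j}.\tag{9}$$

*On each finite-dimensional module this product is meromorphic in $(\tau,x)\in\mathbb C\times\mathbb C^\times$.*

For the next theorem, number the factors of $V^{\otimes n}$ from the right. Let $J_1$ and $J'_1$ be $U$ and $U'$ acting on the rightmost factor, and put

$$J_{i+1}=T_{i+1,i}\,J_i\,T_{i+1,i},\qquad J'_{i+1}=T_{i+1,i}^{-1}\,J'_i\,T_{i+1,i}^{-1}.$$

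The $J_i$ are the Jucys–Murphy elements of a type B Hecke algebra, and $J_iJ_i'=\beta$. The content $c(\square)$ of a box is its column number minus its row number.

Infinite products below are written for $|q|<1$, with $(z;q^2)_\infty=\prod_{j\ge0}(1-zq^{2j})$. For other $q$ they stand for their Taylor series in $\tau$, continued rationally in $q$.

**Theorem 2.**

**(a)** *On $V^{\otimes n}$,*
$$\mathbf K(x)=\kappa(x)\prod_{i=1}^n(1-\tau xJ_i)(1-\tau x^{-1}J_i'),$$
*where the scalar $\kappa(x)$ does not depend on $n$. In particular, $\mathbf K(x)=\kappa(x)K(x)$ on $V$.*

**(b)** *Let $u_1,u_2$ be the roots of $u^2-\alpha u+\beta$. Assume $u_1u_2\ne0$ and $u_1/u_2\notin q^{2\mathbb Z}$. Put $k_s(x)=(1-\tau u_sx)(1-\tau u_{3-s}/x)$. On the Hecke-isotypic component of $V^{\otimes n}$ labelled by a bipartition $(\mu^1,\mu^2)$, the operator $\mathbf K(x)$ is the scalar*
$$\kappa(x)\prod_{s=1,2}\ \prod_{\square\in\mu^s}k_s\big(q^{2c(\square)}x\big).$$

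**(c)** *In the standard case, let $U=P_a:=\sum_{i\le a}E_{ii}$, $\alpha=1$ and $\beta=0$. Then $\mathbf K(x)$ commutes with $U_q(\mathfrak{gl}_a)\otimes U_q(\mathfrak{gl}_{N-a})$. On any highest weight module for this subalgebra, with highest weight $(m_1,\dots,m_N)$, it acts by*

$$\frac{\prod_{j=1}^{N-a}\big(\tau x^{-1}q^{2(j-m_{a+j})};q^2\big)_\infty}{\prod_{i=1}^{a}\big(\tau x\,q^{2(m_i-i+1)};q^2\big)_\infty}.\tag{10}$$

**(d)** *Take the $U_q(\mathfrak{sl}_2)$ L-operators of [BT] with $(s_0,s_1)=(1,0)$, and the general boundary*
$$\begin{pmatrix}y\epsilon_++\epsilon_-&k_+(y-y^{-1})/\lambda\\ k_-(y-y^{-1})/\lambda&y^{-1}\epsilon_++\epsilon_-\end{pmatrix}.$$
*Put $\beta=-k_+k_-/\lambda^2$, let $\beta\tau^2+\epsilon_-\tau+1=0$, and set*
$$\Omega=\epsilon_+q^H+k_+qEq^H+k_-F.$$
*Then the reflection equation is solved by*

$$\prod_{j\ge0}\frac{1-\tau q^{2j+1}x^{-1}\,\Omega+\beta\tau^2q^{4j+2}x^{-2}}{1-\tau q^{2j+1}x\,\Omega+\beta\tau^2q^{4j+2}x^{2}}.\tag{11}$$

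For $k_\pm=0$, formula (11) is a diagonal K-operator of [BT]. For $k_+=0$ it is a triangular one of [T2]. On symmetric tensors, (10) reduces to Tsuboi's formula [T1, (3.22)] up to a scalar.

## 3. Proof of Theorem 1

**Lemma 1.** *An element $\mathbf K\in\mathcal A[x^{\pm1}][[\tau]]$ solves (1) if and only if*

$$[\mathbf K,M]=[\mathbf K,M']=0,\qquad \big[X,\ \mathbf K\,(1-\tau xM)(1-\tau x^{-1}M')\big]=0.\tag{12}$$

*Proof.* Put
$$\mathbf K_A=A\mathbf KA^{-1},\quad \mathbf K_B=B\mathbf KB^{-1},\quad Q=xA\mathbf KB^{-1}+x^{-1}B\mathbf KA^{-1},\quad \gamma=1+\beta\tau^2.$$
The difference of the two sides of (1), multiplied by $x$, is

$$\Delta(y)=(Q-y\mathbf K_B-y^{-1}\mathbf K_A)K(y)-K(y)(Q-y^{-1}\mathbf K_B-y\mathbf K_A)=\sum_{r=-2}^2\Delta_ry^r.$$

Its extreme coefficients are

$$\Delta_2=\tau(\mathbf K_BU-U\mathbf K_A)=\tau B[\mathbf K,M]A^{-1},$$
$$\Delta_{-2}=\tau(\mathbf K_AU'-U'\mathbf K_B)=\tau A[\mathbf K,M']B^{-1}.$$

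So the first two conditions in (12) are necessary. Assume that they hold.

The matrices $K(\pm1)$ are scalar, so $\Delta(\pm1)=0$. Hence $\Delta(y)=(y-y^{-1})\Delta_1$, where
$$\Delta_1=\gamma(\mathbf K_A-\mathbf K_B)-\tau(QU-UQ).$$
Using $A^{-1}UA=\alpha-M'X$ and $B^{-1}UB=\alpha-XM'$, we find

$$\begin{aligned}B^{-1}\Delta_1A&=\gamma[X,\mathbf K]-\tau x(X\mathbf KM-M\mathbf KX)-\tau x^{-1}(XM'\mathbf K-\mathbf KM'X)\\&=\big[X,\ \mathbf K(\gamma-\tau xM-\tau x^{-1}M')\big].\end{aligned}$$

Since $MM'=\beta$, this is the last commutator in (12). ∎

**Lemma 2.** *The matrix $\widehat M=TM_2T$ commutes with $M_2$, $M_2'$ and $X_2$.*

*Proof.* By (5), $\widehat U=TU_2T$ commutes with $U_2$ and $U_2'$. Rewrite (3) as

$$A_2TA_2^{-1}=A_1^{-1}TA_1,\qquad B_2TB_2^{-1}=B_1^{-1}TB_1,\qquad A_2TB_2^{-1}=B_1^{-1}TA_1.$$

For a numerical matrix $C$, write $\langle C\rangle=B^{-1}CA$. The third identity gives
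$$\langle C\rangle_2T\langle C'\rangle_2=(B_1B_2)^{-1}C_2TC_2'\,A_1A_2.$$
Since $T$ commutes with $A_1A_2$ and $B_1B_2$, it follows that
$$[\langle C\rangle_2,\widehat M]=(B_1B_2)^{-1}[C_2,\widehat U]\,A_1A_2.$$
Taking $C=U$ and $C=1$ proves the claims for $M_2$ and $X_2$.

The first two identities, together with $TA_1B_2=B_1A_2T$, give

$$M_2'\widehat M=(B_1A_2)^{-1}U_2'TU_2\,B_1A_2T=(B_1A_2)^{-1}U_2'\widehat U\,A_1B_2,$$
$$\widehat MM_2'=T(A_1B_2)^{-1}U_2TU_2'\,A_1B_2=(B_1A_2)^{-1}\widehat UU_2'\,A_1B_2.$$

These two expressions are equal. ∎

**Lemma 3.** *The matrix series $\widehat G(t)=1+\lambda\sum_{r\ge1}t^r\operatorname{tr}(\widehat M^r)$ commutes with $M$, $M'$ and $X$. Moreover,*

$$G(t)\,1=\widehat G(t)\,\varphi(tM),\qquad \varphi(z)=\frac{(1-q^2z)(1-q^{-2}z)}{(1-z)^2}.\tag{13}$$

*Proof.* We have $\operatorname{tr}(Z_2YZ_2')=Z\operatorname{tr}(Y)Z'$ for matrices with entries in $\mathcal A$. So the first claim follows from Lemma 2.

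Put $a=(1-tM)^{-1}$ and $b=(1-t\widehat M)^{-1}$. Then $b$ commutes with $a_2$, and $\widehat G=1+\lambda\operatorname{tr}(b-1)$. From $T^2=1+\lambda T$ we get $\widehat MT=TM_2+\lambda\widehat M$, that is,
$$(1-t\widehat M)T=T(1-tM_2)-\lambda t\widehat M.$$
Multiplying by $b$ on the left and by $a_2$ on the right gives

$$bT=Ta_2+\lambda(b-1)a_2.\tag{14}$$

Taking $\operatorname{tr}$ gives $\operatorname{tr}(bT)=\widehat Ga$. Therefore
$$\operatorname{tr}\big((b-1)T^{-1}\big)=\operatorname{tr}(bT)-1-\lambda\operatorname{tr}(b-1)=\widehat G(a-1).$$
Equation (14) also gives
$$b-1=T(a_2-1)T^{-1}+\lambda a_2(b-1)T^{-1}.$$
Apply $\lambda\operatorname{tr}$ and use (2) to obtain
$$\widehat G=G+\lambda^2a\widehat G(a-1).$$
This is (13), because $\widehat G$ commutes with $a$ and $\varphi(z)=1-\lambda^2z/(1-z)^2$. ∎

**A symmetry.** The substitution

$$(q,T,D,A,B,U)\longmapsto(q^{-1},T^{-1},\nu^{-1}D,B,A,U')\tag{15}$$

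preserves all our hypotheses. For (3) this is immediate. For (2), use $\operatorname{tr}T^{-1}=\nu$; the new value of $\nu$ is $\nu^{-1}$. The matrix $U'$ satisfies the same quadratic equation as $U$. Finally,
$$T^{-1}U_2'T^{-1}=\alpha(1+\lambda^2-\lambda T)-\widehat U+\lambda(TU_2+U_2T)-\lambda^2U_2,$$
and the commutator of this with $U_2$ is $\lambda[T,U_2^2-\alpha U_2]=0$. This verifies (5).

The substitution exchanges $M\leftrightarrow M'$, $G\leftrightarrow G'$ and $X\leftrightarrow X^{-1}$, and it leaves $\mathcal E$ unchanged.

**Completion of the proof.** The right side of (13) commutes with $M$ and $M'$. Hence the coefficients of $G$ commute with all entries of these two matrices. By (15), so do the coefficients of $G'$. All these coefficients are polynomials in those entries, so they commute with one another.

Next,
$$\log\varphi(z)=-\sum_{r\ge1}(q^r-q^{-r})^2\,z^r/r.$$
Applying $\mathcal E$ to (13) therefore gives

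$$\mathcal E[G](t)\,(1-tM)=\mathcal E[\widehat G](t).\tag{16}$$

The right side commutes with $X$. By (15), $\mathcal E[G'](t)(1-tM')$ also commutes with $X$. Set $t=\tau x$ in the first of these series and $t=\tau/x$ in the second, and multiply them. This proves (12) for the element (8), and Lemma 1 gives (1).

Formula (9) follows from $(q^r-q^{-r})^{-2}=\sum_{j\ge1}jp^{jr}$. On a finite-dimensional module, $G$ and $G'$ are rational functions equal to $1$ at $t=0$. So the $j$-th factor of (9) is $1+O(j|p|^j)$, locally uniformly, and the product is meromorphic. ∎

## 4. Proof of Theorem 2

**(a)** Let $\sigma$ be the flip of $V\otimes V$. By the braid relation, $(\sigma T,\sigma T^{-1})$ is an L-pair over $\operatorname{End}V$. In the standard case it is the vector representation. Products of L-pairs with mutually commuting entries are again L-pairs. Thus an L-pair $(A,B)$ on a space $W$ gives the tensor product pair on $V\otimes W$:
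$$\widetilde A=A_1\sigma T,\qquad \widetilde B=B_1\sigma T^{-1}.$$
Here leg 1 is the matrix leg and leg 2 is the new factor $V$. Starting from $W=\mathbb C$ and $A=B=1$, this defines the action on $V^{\otimes n}$.

For the new pair, $\widetilde M=TM_2T=\widehat M$ and $\widetilde M'=T^{-1}M_2'T^{-1}$. So its series $G$ is $\widehat G$. By (16) and its image under (15),
$$\mathbf K_{V\otimes W}(x)=\mathbf K_W(x)\,(1-\tau xM)(1-\tau x^{-1}M').$$
For $W=V^{\otimes n}$ we have $M=J_{n+1}$ and $M'=J'_{n+1}$. Induction on $n$ proves (a), with $\kappa=\mathbf K_{\mathbb C}$.

**(b)** Under the stated assumptions the type B Hecke algebra is semisimple. Its simple module $(\mu^1,\mu^2)$ has a basis of standard bitableaux. On this basis $J_i$ acts by $u_sq^{2c(\square)}$ when $i$ occupies the box $\square\in\mu^s$ [AK, Ar]. Substitute this and $J_i'=u_1u_2J_i^{-1}$ into (a).

For the remaining parts we use two identities, valid for any series $\chi$ with commuting coefficients and $\chi(0)=1$:

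$$\mathcal E\Big[\frac{\chi(q^{-2}t)}{\chi(t)}\Big]=\prod_{j\ge0}\chi(q^{2j}t)^{-1},\qquad \mathcal E\Big[\frac{\chi(q^{2}t)}{\chi(t)}\Big]=\prod_{j\ge1}\chi(q^{2j}t).\tag{17}$$

Both follow by comparing logarithms.

**(c)** By triangularity, $M=B^{-1}P_aA$ is the matrix $X$ of $U_q(\mathfrak{gl}_a)$, padded with zeros. Likewise $M'$ is the matrix $X^{-1}$ of $U_q(\mathfrak{gl}_{N-a})$, padded with zeros. The matrices $D$ and $\nu^{-1}D$ restrict to their counterparts on the first and second block respectively.

Thus $G$ is the series (7) for $U_q(\mathfrak{gl}_a)$ with $U=1$, and $G'$ is the series for $U_q(\mathfrak{gl}_{N-a})$ with $U'=1$. Their coefficients are the standard central quantum traces [FRT]. Their eigenvalues on highest weight modules are Laurent polynomials in the $q^{m_i}$. It therefore suffices to treat weights whose two parts are partitions.

On the trivial module, $G=(1-q^{-2a}t)/(1-t)$. By (17),
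$$\mathcal E[G]=\prod_{i=1}^a(tq^{2-2i};q^2)_\infty^{-1}.$$
Now let $\mu$ be a partition with at most $a$ rows. By the proof of (a) and quantum Schur–Weyl duality [J], passing to highest weight $\mu$ multiplies this value by $\prod_{\square\in\mu}(1-tq^{2c(\square)})$. The result is
$$\prod_{i=1}^a(tq^{2(\mu_i-i+1)};q^2)_\infty^{-1}.$$

Similarly, on the trivial module $G'=(1-q^{2(N-a)}t)/(1-t)$, so $\mathcal E[G']=\prod_{j=1}^{N-a}(tq^{2j};q^2)_\infty$. Passing to highest weight $\mu$ multiplies this by $\prod_{\square\in\mu}(1-tq^{-2c(\square)})$, which gives $\prod_j(tq^{2(j-\mu_j)};q^2)_\infty$. This proves (10).

**(d)** In (4), put $e_{11}=-e_{22}=H/2$, $e_{12}=E$ and $e_{21}=F$. The given boundary is $yU+\epsilon_-+y^{-1}U'$, with $\alpha=\epsilon_+$ and $U$ as below. Direct multiplication gives $M$ and $M'$:

$$U=\begin{pmatrix}\epsilon_+&k_+/\lambda\\k_-/\lambda&0\end{pmatrix},\qquad M=\begin{pmatrix}\Omega&k_+/\lambda\\k_-/\lambda&0\end{pmatrix},\qquad M'=\Omega-M.$$

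All these entries commute. Let $\chi(t)=1-t\Omega+\beta t^2$. The diagonal entries of $(1-tM)^{-1}$ are $1/\chi$ and $(1-t\Omega)/\chi$. Those of $(1-tM')^{-1}$ are the same in reverse order. Also,
$$\lambda D=(1-q^{-2})\operatorname{diag}(1,q^{-2}),\qquad -\lambda\nu^{-1}D=(1-q^2)\operatorname{diag}(q^2,1).$$
Substituting in (7) gives
$$G(t)=\chi(q^{-2}t)/\chi(t),\qquad G'(t)=\chi(q^2t)/\chi(t).$$
The L-operators of [BT] are our $L(z/q)$ and $\bar L(qz)$, so their equation is solved by $\mathbf K(qx)$. By (17), this is (11). ∎

## 5. Uniqueness and the reflection equation for two modules

From now on we work in the standard case. Finite-dimensional modules are of type 1.

Let $W_1,W_2$ be simple finite-dimensional modules with highest weight vectors $v_1,v_2$. On $V\otimes W_i$ put
$$\Lambda_i(y)=\bar L(x_iy),\qquad \Lambda_{\bar i}(y)=L(y/x_i)^{-1}.$$
Up to scalar factors, these matrices give the action of the quantum loop algebra on $W_i$ through its two evaluation maps [T1].

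Let one of $r,s$ lie in $\{1,\bar1\}$ and the other in $\{2,\bar2\}$. We use the standard normalized R-matrices [J, CP]. These are operators $R_{rs}\in\operatorname{End}(W_1\otimes W_2)$, rational in $x_1,x_2$ and generically invertible, with

$$R_{rs}\Lambda_r(y)\Lambda_s(y)=\Lambda_s(y)\Lambda_r(y)R_{rs},\qquad R_{rs}(v_1\otimes v_2)=v_1\otimes v_2.$$

They do not depend on $\tau$. Write $\mathbf K_i$ for $\mathbf K(x_i)$ acting on $W_i$.

**Theorem 3.**

**(a)** *On a simple finite-dimensional module $W$, every solution of (1) in $\operatorname{End}(W)[[\tau]]$ is a scalar series times (8).*

**(b)** *On $W_1\otimes W_2$,*
$$R_{\bar1\bar2}\,\mathbf K_2\,R_{2\bar1}\,\mathbf K_1=\mathbf K_1\,R_{1\bar2}\,\mathbf K_2\,R_{21}.\tag{18}$$

**Lemma 4.** *On a simple finite-dimensional module $W$, the entries of $X$ generate $\operatorname{End}W$.*

*Proof.* The unital algebra they generate is finite-dimensional, so it contains the inverse of each of its elements that is invertible on $W$. With $h=\operatorname{diag}(q^{e_{ii}})$,
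$$X=(B^{-1}h^{-1})\,h^2\,(h^{-1}A)$$
is a product of an upper unitriangular, a diagonal and a lower unitriangular matrix. Gaussian elimination from the lower right corner shows that the entries of all three factors lie in the algebra.

The $q^{2e_{ii}}$ separate weights, so the algebra contains the weight projectors and hence the $q^{\pm e_{ii}}$. It then contains all entries of $A$ and $B$. Burnside's theorem finishes the proof. ∎

*Proof of Theorem 3.* (a) Let $\widetilde{\mathbf K}$ be a solution, and put $Y=(1-\tau xM)(1-\tau x^{-1}M')$. By Lemma 1, the element $\widetilde{\mathbf K}\mathbf K^{-1}=(\widetilde{\mathbf K}Y)(\mathbf KY)^{-1}$ commutes with $X$. By Lemma 4 it is scalar.

(b) Put
$$S_{rs}(y)=\Lambda_r(y)\Lambda_s(y)K(y)\Lambda_s(1/y)^{-1}\Lambda_r(1/y)^{-1}.$$
Then $R_{rs}S_{rs}=S_{sr}R_{rs}$, and (1) gives $\mathbf K_iS_{ri}=S_{r\bar i}\mathbf K_i$. So both sides of (18) intertwine $S_{21}$ with $S_{\bar2\bar1}$. Their ratio $Z(\tau)=(\text{right side})^{-1}(\text{left side})$ therefore commutes with $S_{21}$.

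We claim that the commutant of $S_{21}|_{\tau=0}$ consists of scalars, for $(x_1,x_2)$ in a nonempty open set. Let superscripts indicate the module. Then
$$S_{21}|_{\tau=0}=F(y)F(1/y)^{-1},\qquad F(y)=(1-Y_2/y)(1-Y_1/y),$$
where
$$Y_2=(x_2X^{(2)})^{-1},\qquad Y_1=(B^{(2)})^{-1}(x_1X^{(1)})^{-1}B^{(2)}.$$
For $|x_1|\gg|x_2|\gg1$, the spectra of $Y_1$ and $Y_2$ are disjoint and lie in the open unit disc.

Let $C$ lie in the commutant. After adding a scalar we may assume that $C$ is invertible. Denote conjugation by $C$ by a tilde. Then
$$F(y)^{-1}\widetilde F(y)=F(1/y)^{-1}\widetilde F(1/y).$$
The left side is regular for $|y|\ge1$, including $\infty$. The right side is regular for $|y|\le1$. Both are therefore constant and equal to $1$, so $\widetilde F=F$. This gives
$$(y-Y_2)^{-1}(y-\widetilde Y_2)=(y-Y_1)(y-\widetilde Y_1)^{-1}.$$
The two sides have no common pole, so both equal $1$. Hence $C$ commutes with $Y_1$ and $Y_2$. By Lemma 4 it commutes with $\operatorname{End}W_2$, and hence with $B^{(2)}$. It then commutes with $X^{(1)}$, and so it is scalar. This proves the claim.

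Induction on the power of $\tau$ now shows that every coefficient of $Z(\tau)$ is scalar. The determinants of the $\mathbf K_i$ cancel in $\det Z(\tau)$, so $Z$ does not depend on $\tau$. At $\tau=0$ it fixes $v_1\otimes v_2$, so $Z=1$. Each coefficient of $\tau$ in (18) is rational in $x_1,x_2$, so the identity holds for all $x_1,x_2$. ∎

**Example.** Take $N=3$, $a=1$ and the simple module with highest weight $(2,1,0)$. The weight $(1,1,1)$ occurs in the two $\mathfrak{gl}_1\oplus\mathfrak{gl}_2$ components $(1;2,0)$ and $(1;1,1)$. By (10), the ratio of the corresponding eigenvalues is
$$\frac{1-\tau q^{-2}/x}{1-\tau q^2/x}\ne1.$$
By Theorem 3(a), no nonzero function of the Cartan generators solves (1) on this module. So formulas of the type found in [BT, T1] cannot extend to the full algebra.

## 6. K-operators for Baxter Q-operators

Take the diagonal boundary $U=P_a$ of Theorem 2(c), and write $\bar P_a=1-P_a$. Fix $1\le k<N$ and $m\in\mathbb C^N$. For $\eta\in\mathbb C^\times$, consider the Verma module whose highest weight vector $v$ satisfies

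$$q^{e_{ii}}v=q^{m_i}v\quad(i\le k),\qquad q^{e_{ii}}v=\eta^{-1}q^{m_i}v\quad(i>k).$$

Identify all these modules with the lower nilpotent subalgebra $U_q^-$, and put
$$\Theta=P_k+\eta\bar P_k,\qquad \mathsf A=\Theta A,\qquad \mathsf B=\Theta^{-1}B.$$

The lowering operators, and the $e_{i,i+1}$ with $i\ne k$, do not depend on $\eta$. The operator $\eta\,e_{k,k+1}$ is polynomial in $\eta$. For $j<i$, the root vector $e_{ji}$ contains $e_{k,k+1}$ once if $j\le k<i$, and otherwise not at all.

By (4), the entries of $\mathsf A$ and $\mathsf B$ are therefore polynomial in $\eta$. Their diagonal entries are invertible and independent of $\eta$, so the entries of $\mathsf A^{-1}$ and $\mathsf B^{-1}$ are polynomial too. At $\eta=0$, define

$$L^{(k)}(z)=\mathsf A-zP_k\mathsf B,\qquad \bar L^{(k)}(z)=\mathsf B^{-1}-z^{-1}\mathsf A^{-1}P_k,\tag{19}$$

$$\check L^{(k)}(z)=\bar P_k\mathsf A-z\mathsf B,\qquad \check{\bar L}^{(k)}(z)=\mathsf B^{-1}\bar P_k-z^{-1}\mathsf A^{-1}.\tag{20}$$

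For $m=0$ these operators descend to the parabolic quotient
$$\mathcal F_k=U_q^-\Big/\sum_{i\ne k}U_q^-e_{i+1,i}.$$
This is the asymptotic limit of the Kirillov–Reshetikhin modules at node $k$, as in [HJ]. For $N=2$, (19) and (20) on $\mathcal F_1$ are the four $\mathrm{Osc}_2$ L-operators of [BT], after the spectral shifts used in Theorem 2(d).

Write $\mathbf K[M,M'](x)$ for the expression (7)–(8) formed from a given pair of matrices.

**Theorem 4.** *At $\eta=0$ the following hold.*

**(a)** *If $a\le k$, equation (1) for the pair (19) is solved by*
$$\mathbf K^{(k)}(x)=\mathbf K\big[\mathsf B^{-1}P_a\mathsf A,\ \mathsf A^{-1}(P_k-P_a)\mathsf B\big](x).$$

**(b)** *If $a\ge k$, equation (1) for the pair (20) is solved by*
$$\check{\mathbf K}^{(k)}(x)=\mathbf K\big[\mathsf B^{-1}(P_a-P_k)\mathsf A,\ \mathsf A^{-1}\bar P_a\mathsf B\big](x).$$

**(c)** *On $\mathcal F_k$ the remaining cases are solved as well. If $a\ge k$, then $\check{\mathbf K}^{(k)}(q^{2k}/x)^{-1}$ solves the equation for (19). If $a\le k$, then $\mathbf K^{(k)}(q^{2k}/x)^{-1}$ solves the equation for (20).*

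*Proof.* Put $\delta=P_k+\eta^2\bar P_k$ and $\check\delta=\eta^2P_k+\bar P_k$, so that $\delta\check\delta=\eta^2$. These matrices and $\Theta$ commute with $K(y)$.

(a) For $\eta\neq0$ we have
$$\Theta L(z)=\mathsf A-z\delta\mathsf B,\qquad \bar L(z)\Theta=\mathsf B^{-1}-z^{-1}\mathsf A^{-1}\delta,$$
$$M=\mathsf B^{-1}\delta^{-1}P_a\mathsf A,\qquad M'=\mathsf A^{-1}\delta\bar P_a\mathsf B.$$
If $a\le k$, then $\delta^{-1}P_a=P_a$. Multiply (1) by $\Theta$ on the left and on the right. Every coefficient of $\tau$ is then polynomial in $\eta$, and setting $\eta=0$ gives (a).

(b) Replace $x$ by $\eta^2x$ in (1). We have
$$\check\delta\,\Theta L(z/\eta^2)=\check\delta\mathsf A-z\mathsf B,\qquad \bar L(\eta^2z)\Theta\check\delta=\mathsf B^{-1}\check\delta-z^{-1}\mathsf A^{-1},$$
$$\mathbf K(\eta^2x)=\mathbf K\big[\mathsf B^{-1}\check\delta P_a\mathsf A,\ \mathsf A^{-1}\check\delta^{-1}\bar P_a\mathsf B\big](x).$$
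If $a\ge k$, then $\check\delta^{-1}\bar P_a=\bar P_a$. So we may again set $\eta=0$.

(c) Put $\rho=q^{-2k}$. We first show that, for $\eta\ne0$,

$$(X-1)(X-\rho\eta^{-2})=0\quad\text{on }V\otimes\mathcal F_k.\tag{21}$$

Let $\eta=q^n$ with $n$ a positive integer. The simple quotient of $\mathcal F_k$ is then the module of the rectangle $(n^k)$, twisted by $\det^{-n}$. By the proof of Theorem 2(a) with $U=1$, on the untwisted module $X$ is a type A Jucys–Murphy element. It is diagonalizable, and its eigenvalues $q^{2n}$ and $q^{-2k}$ come from the two addable boxes. The twist multiplies $X$ by $q^{-2n}$. So (21) holds on the simple quotient.

The kernel of the quotient map is generated by the singular vector $e_{k+1,k}^{\,n+1}v$. It therefore meets any fixed weight space trivially once $n$ is large. Each matrix element of (21) is thus a Laurent polynomial in $\eta$ with infinitely many zeros, which proves (21).

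Rewrite (21) as $\eta^2X+\rho X^{-1}=\eta^2+\rho$. Here $\eta^2X=\mathsf B^{-1}\check\delta\mathsf A$ and $X^{-1}=\mathsf A^{-1}\delta\mathsf B$. At $\eta=0$ this becomes
$$\mathsf B^{-1}\bar P_k\mathsf A+\rho\,\mathsf A^{-1}P_k\mathsf B=\rho.$$
Multiplying out (19) and (20) now gives
$$\check{\bar L}^{(k)}(z/\rho)\,L^{(k)}(z)=\rho(1-z^{-1}),\qquad \bar L^{(k)}(z)\,\check L^{(k)}(\rho z)=\rho(1-z).$$
These operators preserve the finite-dimensional total weight spaces of $V\otimes\mathcal F_k$, so one-sided inverses are two-sided. Put $x'=q^{2k}/x$. For any invertible $\mathbf K$,

$$L^{(k)}(y/x)\,\mathbf K\,\bar L^{(k)}(xy)=\rho^2(1-x/y)(1-xy)\Big(\check L^{(k)}(y/x')\,\mathbf K^{-1}\,\check{\bar L}^{(k)}(x'y)\Big)^{-1}.$$

Equation (1) has the form $\Phi(y)K(y)=K(y)\Phi(1/y)$. This form is preserved when $\Phi$ is inverted, and when $\Phi$ is multiplied by a scalar invariant under $y\mapsto1/y$. Hence $\mathbf K$ solves the equation for (19) at $x$ exactly when $\mathbf K^{-1}$ solves the equation for (20) at $x'$. Part (c) now follows from (a) and (b). ∎
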